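\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}

\title{An elementary proof of global stability for a class of chemical reaction networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Donnell and Banaji showed that if the stoichiometric matrix of a reaction network factorises in a certain way, and some further structural conditions hold, then each nontrivial stoichiometry class has a globally asymptotically stable positive equilibrium, for very general kinetics. We give a short, self-contained proof under the original hypotheses. It rests on one fact, that a stochastic matrix with positive entries shortens nonzero vectors of zero sum in the $\ell^1$ norm. Applied to the velocity, this yields an equilibrium. Applied to the displacement from that equilibrium, it yields uniqueness, stability and convergence. No monotone systems theory, fixed point theorem or persistence theorem is needed. The argument also shows that the hypotheses of their local theorem already give global stability of any positive equilibrium.
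\end{abstract}

\section{Introduction}

The rates of chemical reactions are seldom known accurately, whereas the list of reactions often is. This is the motive for seeking conclusions about a {\bf chemical reaction network} (CRN) which depend on its structure alone. The classical results of this kind assume mass action kinetics \cite{hornjackson,feinberg}. Donnell and Banaji \cite{DB} found a class of CRNs for which qualitative assumptions on the rates are enough to ensure the following:
\begin{enumerate}
\item A positive equilibrium is the only equilibrium on its stoichiometry class, and is locally asymptotically stable there.
\item Given two further conditions, every nontrivial stoichiometry class has a positive equilibrium, which is globally asymptotically stable there.
\end{enumerate}

Their proof develops the geometry of monotone systems with an increasing integral \cite{M87,BA}. It uses lattices, strong monotonicity with respect to a cone, Brouwer's theorem, a Lyapunov function defined implicitly through a curve of equilibria, and an analysis of siphons. The closest later work known to us is that of Duvall, Al-Radhawi, Jatkar and Sontag \cite{DAJS}. They prove, for a larger class of CRNs, that a suitable distance between solutions strictly decreases in the relative interior of each stoichiometry class. To do so they add a dimension, construct a cone for which the enlarged system is strongly monotone, and obtain a norm from a section of the cone. To pass from such contraction to the second statement, one must still produce an equilibrium and deal with the boundary.

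Here both statements are proved from first principles, with four short lemmas and no cone constructions. In suitable coordinates the networks are closed compartmental systems, and the basic tools are old. Contraction in $\ell^1$ is standard for compartmental systems and flow networks \cite{JS,CLS}. The $\ell^1$ norm of the velocity was used as a Lyapunov function by Maeda, Kodama and Ohta \cite{MKO}; see \cite{AA} for CRNs. Our norm is, up to scale, a special case of the Finsler norm of Mierczy\'nski \cite{M91,M95}, who used the decay of both speed and distance for irreducible cooperative systems on open sets. The boundary argument in Lemma~\ref{lemboundary} is akin to the treatment of siphons of compartmental models in \cite{SALV}. Our contribution is to arrange these ideas so that one linear estimate does all the dynamical work, on the whole class including its boundary.

\section{Statement of the results}

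A vector is {\bf positive} if all its entries are positive. We study
\begin{equation}
\label{eqmain}
\dot x = \Gamma v(x), \qquad x \in \R^n_{\geq 0},
\end{equation}
where $x$ lists the concentrations of $n$ species, $v$ lists the rates of $m$ reactions, and $\Gamma$ is the $n \times m$ {\bf stoichiometric matrix}. A reversible reaction occupies a single column of $\Gamma$. We write $\partial_i v_j$ for $\partial v_j/\partial x_i$. The hypotheses, and their labels, are those of \cite{DB}.
\begin{enumerate}
\item[A1.] $v$ is $C^1$ on an open set containing $\R^n_{\geq 0}$.
\item[A2.] $v$ obeys the kinetic conditions K1--K3 of Appendix~\ref{appkinetic}.
\item[A3.] $\Gamma = \Lambda\Theta$ for an $n \times r$ matrix $\Lambda$ and an $r \times m$ matrix $\Theta$ such that
\begin{enumerate}
\item[i.] $\Lambda$ has exactly one nonzero entry in each row, and at least one in each column;
\item[ii.] $\Theta_{kj}\Theta_{lj} \leq 0$ whenever $k \neq l$, and $\ker \Theta^T$ is spanned by a positive vector.
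\end{enumerate}
\item[A4.] At every positive $x$, the DSR graph is strongly connected.
\end{enumerate}

{\bf Remark on conditions A1 and A2.} If $x \geq 0$ and $x_i = 0$, then K2(i) and K3(i) give $\Gamma_{ij}v_j(x) \geq 0$ for all $j$, so $\dot x_i \geq 0$. For a $C^1$ vector field this is the standard criterion for forward invariance of $\R^n_{\geq 0}$. We denote the resulting local semiflow by $\phi_t$.

{\bf Remark on condition A4.} The (reduced) {\bf DSR graph} at $x$ has vertices $S_1, \ldots, S_n, R_1, \ldots, R_m$. It has an arc $S_i \to R_j$ when $\partial_i v_j(x) \neq 0$, and an arc $R_j \to S_i$ when $\Gamma_{ij} \neq 0$.

{\bf Notation and terminology.} The {\bf stoichiometry class} of $c \in \R^n_{\geq 0}$ is the closed, convex, forward invariant set $\C_c = (c + \mathrm{Im}\,\Gamma) \cap \R^n_{\geq 0}$. A class is {\bf nontrivial} if it has a positive point. An equilibrium is {\bf globally asymptotically stable} relative to its class if it is Lyapunov stable there, and every solution starting in the class exists for all $t \geq 0$ and converges to it.

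\medskip
The first theorem is stated in \cite{DB} with ``locally'' in place of ``globally''.

\begin{theorem}
\label{thmstable}
Assume A1--A4, and let $e$ be a positive equilibrium of (\ref{eqmain}). Then $\C_e$ contains no other equilibrium, and $e$ is globally asymptotically stable relative to $\C_e$.
\end{theorem}

The remaining conditions serve only to supply such an equilibrium. For $S \subseteq \{1, \ldots, n\}$, the {\bf elementary face} $F_S$ consists of the $x \geq 0$ whose positive coordinates are exactly those in $S$. It is {\bf nontrivial} if $S$ is nonempty and proper. It is {\bf repelling} if at each of its points $\dot x_i > 0$ for some $i \notin S$.
\begin{enumerate}
\item[A5.] $\{\Lambda y : y \in \R^r_{\geq 0}\} \cap \R^n_{\leq 0} = \{0\}$.
\item[A6.] Either (i) every reaction is reversible, or (ii) each nontrivial elementary face meeting a nontrivial stoichiometry class is repelling.
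\end{enumerate}

The main theorem of \cite{DB} is the following.

\begin{theorem}
\label{thmmain}
Assume A1--A6. Then every nontrivial stoichiometry class of (\ref{eqmain}) has a unique equilibrium. This equilibrium is positive, and globally asymptotically stable relative to the class.
\end{theorem}

\section{Examples}

Two examples show what the proofs measure, and how the two theorems differ.

\subsection{Example 1}

The first example of \cite{DB} is
\[
A \rightleftharpoons B + C, \qquad B \rightleftharpoons D, \qquad C + D \rightleftharpoons A.
\]
With any kinetics obeying A1 and A2, it satisfies A3--A6, where
\[
\Lambda = \left(\begin{array}{rrr}1&0&0\\0&1&0\\-1&0&0\\0&0&1\end{array}\right), \qquad
\Theta = \left(\begin{array}{rrr}-1&0&1\\1&-1&0\\0&1&-1\end{array}\right).
\]
The columns of $\Lambda$ sort the species into blocks $\{A, C\}$, $\{B\}$, $\{D\}$, and each reaction moves material from one block to another. The proof finds the equilibrium $e$ of a class by minimising
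\[
W = |v_3 - v_1| + |v_1 - v_2| + |v_2 - v_3|.
\]
It then shows that $V = |x_A - e_A| + |x_B - e_B| + |x_D - e_D|$ strictly decreases along every other solution in the class.

\subsection{Example 2}

The reaction $0 \rightleftharpoons A + B$ satisfies A3 with $\Lambda = \mathrm{diag}(1,-1)$ and $\Theta = (1,-1)^T$. It satisfies A4 and A6 but not A5, and its classes are half-lines. If $v = 1 - x_Ax_B$, each class has a positive equilibrium, which is globally stable by Theorem~\ref{thmstable}. The rate $v = \exp(-x_Ax_B)$ is also admissible, and gives no equilibrium at all. So A5 cannot be omitted from Theorem~\ref{thmmain}.

\section{Proofs of the results}

\subsection{Summary of the proofs}

We use one coordinate for each column of $\Lambda$. Conditions A5 and A6 make a nontrivial class compact and its boundary repelling. Conditions A1--A4 make the Jacobian in these coordinates the generator of a Markov chain, irreducible at positive points. Linear equations driven by such matrices contract the $\ell^1$ norm. Both the displacement from an equilibrium and the velocity solve equations of this kind. The first gives Theorem~\ref{thmstable}, and the second gives the equilibrium required for Theorem~\ref{thmmain}. Conditions A1--A3 are assumed throughout.

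\subsection{Coordinates on a stoichiometry class}

Let $\one = (1, \ldots, 1)^T \in \R^r$ and $\|u\| = \sum_k |u_k|$. Let $Y$ be the diagonal matrix whose diagonal is a positive vector spanning $\ker\Theta^T$. Replacing $(\Lambda, \Theta)$ by $(\Lambda Y^{-1}, Y\Theta)$ affects no hypothesis, so we may assume that
\[
\ker\Theta^T = \mathrm{span}\,\{\one\}, \qquad \mbox{and hence} \qquad \mathrm{Im}\,\Theta = \{z \in \R^r : \one^Tz = 0\}.
\]
By A3(ii), a nonzero column of $\Theta$ now has exactly two nonzero entries, which are equal and opposite.

Let $\lambda_i$ be the nonzero entry in row $i$ of $\Lambda$, and $g(i)$ the column in which it lies. Then $\Gamma_{ij} = \lambda_i\Theta_{g(i)j}$. The map $g$ is onto $\{1, \ldots, r\}$, so $\Lambda$ is injective. Thus $\C_c$ consists of the nonnegative points $x = c + \Lambda z$ with $z$ of zero sum, that is,
\begin{equation}
\label{eqcoord}
x_i = c_i + \lambda_i z_{g(i)}, \qquad \one^Tz = 0,
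\end{equation}
and $x$ determines $z$. Define
\[
f(x) = \Theta v(x), \qquad J(x) = Df(x)\Lambda = \Theta\, Dv(x) \Lambda.
\]
Then (\ref{eqmain}) reads $\dot x = \Lambda f(x)$, or $\dot z = f(x)$. Its equilibria are the zeros of $f$.

\subsection{Nontrivial classes are compact}

\begin{lemma}
\label{lemcompact}
Assume A5, and let $c$ be positive. Then $\C_c$ is compact and $0 \notin \C_c$.
\end{lemma}
\begin{proof}
By A5, each column of $\Lambda$ has a positive entry. So for each $k$ there is an $i$ with $g(i) = k$ and $\lambda_i > 0$, and (\ref{eqcoord}) gives $z_k \geq -c_i/\lambda_i$ on $\C_c$. The $z_k$ are thus bounded below and have zero sum, so they are bounded. Moreover, at any point of $\C_c$ some $z_k$ is nonnegative, and the corresponding $i$ has $x_i \geq c_i > 0$.
\end{proof}

\subsection{The boundary of a nontrivial class is repelling}

\begin{lemma}
\label{lemboundary}
Assume A5 and A6. Let $c$ be positive, and suppose $x \in \C_c$ is not positive. Then there is an $i$ with $x_i = 0$ and $\dot x_i > 0$ at $x$.
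\end{lemma}
\begin{proof}
Since $x \neq 0$ by Lemma~\ref{lemcompact}, $x$ lies in a nontrivial elementary face. This settles the case A6(ii).

Assume A6(i). We make no further use of A5, so we may replace $(\Lambda, \Theta, z)$ by $(-\Lambda, -\Theta, -z)$ if necessary to ensure that
\[
L = \{g(i) : x_i = 0,\ \lambda_i > 0\}
\]
is nonempty. By (\ref{eqcoord}), $z_k < 0$ for $k \in L$, so $L \neq \{1, \ldots, r\}$. The indicator vector of $L$ is therefore not in $\ker\Theta^T$: the numbers $\sigma_j = \sum_{k \in L}\Theta_{kj}$ are not all zero. Exchanging the two sides of reaction $j$ negates $v_j$ and column $j$ of $\Theta$, and preserves A2 and $f$. So we may assume that all $\sigma_j \geq 0$.

Suppose $\sigma_j > 0$. Then the nonzero entries in column $j$ are $\Theta_{kj} > 0$ with $k \in L$, and $\Theta_{lj} < 0$ with $l \notin L$. A reactant $i$ of reaction $j$ has $\lambda_i\Theta_{g(i)j} < 0$, which leaves two possibilities:
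\begin{itemize}
\item $g(i) = k$ and $\lambda_i < 0$, in which case $x_i = c_i + \lambda_iz_k > 0$;
\item $g(i) = l$ and $\lambda_i > 0$, in which case $x_i > 0$ because $l \notin L$.
\end{itemize}
So all reactants are present. On the other hand, as $k \in L$, some $i$ has $g(i) = k$, $\lambda_i > 0$ and $x_i = 0$, and this is an absent product. By K3(ii), $v_j(x) > 0$.

Hence $\sum_{k \in L} f_k(x) = \sum_j \sigma_jv_j(x) > 0$, and $f_k(x) > 0$ for some $k \in L$. Choosing $i$ with $g(i) = k$, $\lambda_i > 0$ and $x_i = 0$, we get $\dot x_i = \lambda_if_k(x) > 0$.
\end{proof}

\subsection{The Jacobian is a generator}

{\bf Terminology.} An $r \times r$ matrix $M$ is a {\bf generator} if its off-diagonal entries are nonnegative and $\one^TM = 0$. It is {\bf irreducible} if the digraph with an arc $l \to k$ whenever $k \neq l$ and $M_{kl} > 0$ is strongly connected.

\begin{lemma}
\label{lemJ}
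$J(x)$ is a generator for all $x \geq 0$. Under A4, it is irreducible for all positive $x$.
\end{lemma}
\begin{proof}
We have $\one^TJ = 0$ because $\one^T\Theta = 0$. For $k \neq l$,
\[
J_{kl} = \sum_j\ \sum_{i\,:\,g(i) = l} \Theta_{kj}\,\lambda_i\,\partial_iv_j .
\]
Consider a nonzero term. By K1, $\Theta_{lj}\lambda_i\,\partial_iv_j = \Gamma_{ij}\,\partial_iv_j < 0$. Since $\Theta_{kj}$ and $\Theta_{lj}$ have opposite signs, the term is positive. So $J_{kl} \geq 0$.

A path $S_i \to R_j \to S_{i'}$ in the DSR graph with $g(i) = l \neq k = g(i')$ supplies a nonzero term, and so gives $J_{kl} > 0$. Thus $g$ turns a path between two species into a walk in the digraph of $J$. As $g$ is onto, A4 implies irreducibility.
\end{proof}

\subsection{Generators contract the $\ell^1$ norm}

The next lemma is a standard fact about Markov chains, proved here for completeness.

\begin{lemma}
\label{lemcontract}
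Let $T > 0$, let $M(t)$ be a generator depending continuously on $t \in [0,T]$, and let $\dot u = M(t)u$ with $\one^Tu(0) = 0$. Then $\|u(T)\| \leq \|u(0)\|$. The inequality is strict if $M(0)$ is irreducible and $u(0) \neq 0$.
\end{lemma}
\begin{proof}
Let $P$ be the matrix taking each solution of the linear equation from time $0$ to time $T$. Every solution conserves the sum of its entries, so the columns of $P$ sum to $1$. Choose $\alpha$ so that $B(t) = M(t) + \alpha I$ has nonnegative entries on $[0,T]$. Picard iteration for $\exp(\alpha t)u(t)$ gives
\[
\exp(\alpha T)P = I + \sum_{q \geq 1}\ \int_{0 \leq t_1 \leq \cdots \leq t_q \leq T} B(t_q) \cdots B(t_1)\,dt_1 \cdots dt_q .
\]
So $P$ has nonnegative entries, and
\[
\|u(T)\| = \sum_k \Big|\sum_l P_{kl}u_l(0)\Big| \leq \sum_{k,l} P_{kl}|u_l(0)| = \|u(0)\|.
\]
Suppose $M(0)$ is irreducible. For $k \neq l$ there is a $q$ with $(B(0)^q)_{kl} > 0$. The $(k,l)$ entry of the $q$th integrand is then continuous, nonnegative, and positive at the origin, so its integral is positive. With the term $I$, this makes every entry of $P$ positive. A nonzero $u(0)$ of zero sum has entries of both signs, so the triangle inequality above is strict.
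\end{proof}

\subsection{Global asymptotic stability of positive equilibria}

\begin{proof}[Proof of Theorem~\ref{thmstable}]
Write $x \in \C_e$ as $x = e + \Lambda z$, and put $V(x) = \|z\|$. Since $f(e) = 0$,
\[
\dot z = f(x) - f(e) = \bar J(x)z, \qquad \mbox{where} \quad \bar J(x) = \int_0^1 J\big(e + s(x - e)\big)\,ds.
\]
By Lemma~\ref{lemJ}, $\bar J(x)$ is a generator, and it depends continuously on $x$. Each positive off-diagonal entry of $J(e)$ is also positive in $\bar J(x)$, by continuity of the integrand at $s = 0$. So $\bar J(x)$ is irreducible for \emph{every} $x \in \C_e$, including boundary points. Lemma~\ref{lemcontract} with $M(t) = \bar J(\phi_t(x))$ gives
\begin{equation}
\label{eqdecrease}
V(\phi_t(x)) < V(x) \qquad \mbox{for $x \neq e$ and $t > 0$,}
\end{equation}
as long as the solution exists. In particular there is no other equilibrium in $\C_e$.

The sets $\{V \leq \rho\}$, $\rho > 0$, are compact and forward invariant, and form a base of neighbourhoods of $e$ in $\C_e$. So solutions are bounded and exist for all $t \geq 0$, and $e$ is Lyapunov stable. If $y$ is an $\omega$-limit point of $x$, then $V(y)$ and $V(\phi_1(y))$ both equal $\lim_{t \to \infty}V(\phi_t(x))$, so $y = e$ by (\ref{eqdecrease}). Hence $\phi_t(x) \to e$.
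\end{proof}

\subsection{Existence of positive equilibria}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $\C$ be a nontrivial class, and put $W(x) = \|f(x)\|$. By Lemma~\ref{lemcompact}, solutions in $\C$ exist for all $t \geq 0$, and the set $X$ of minimisers of $W$ on $\C$ is nonempty. Along any solution, $u(t) = f(\phi_t(x))$ has zero sum and satisfies
\begin{equation}
\label{eqvelocity}
\dot u = Df(\phi_t(x))\,\Lambda f(\phi_t(x)) = J(\phi_t(x))\,u.
\end{equation}
By Lemmas~\ref{lemJ} and~\ref{lemcontract}, $W$ is nonincreasing along solutions, so $X$ is forward invariant.

Choose $e \in X$ with as many positive coordinates as possible. If $e$ were not positive, then by Lemma~\ref{lemboundary} the point $\phi_t(e) \in X$ would, for small $t > 0$, gain a positive coordinate and lose none. So $e$ is positive, and $J(e)$ is irreducible. If $f(e) \neq 0$, then Lemma~\ref{lemcontract} applied to (\ref{eqvelocity}) gives $W(\phi_1(e)) < W(e)$, contradicting minimality. Thus $e$ is a positive equilibrium in $\C$, and Theorem~\ref{thmstable} gives the remaining claims.
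\end{proof}

\section{Conclusions}

The stability of the networks of \cite{DB} comes down to the triangle inequality for a stochastic matrix. Two observations keep the proof short. First, the Jacobian averaged along a segment from a positive equilibrium is irreducible wherever the segment ends, so one never has to keep solutions away from the boundary. Second, a point of least speed can be moved into the interior, where it must be at rest, so no fixed point theorem is required.

The hypotheses also acquire separate roles. Conditions A1--A4 make a positive equilibrium globally stable, while A5 and A6 guarantee that there is one. The argument relies on each reaction joining just two blocks of species, and we make no claim about the other classes of networks treated in \cite{BM,DAJS}.

\appendix
\section{Kinetic assumptions}
\label{appkinetic}

Species $i$ is a {\bf reactant} of reaction $j$ if $\Gamma_{ij} < 0$, and a {\bf product} if $\Gamma_{ij} > 0$. It is {\bf present} at $x$ if $x_i > 0$, and {\bf absent} otherwise. The following conditions, from \cite{DB,BM}, are required at every $x \in \R^n_{\geq 0}$.
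\begin{enumerate}
\item[K1.] For all $i$ and $j$, either $\partial_iv_j = 0$ or $\Gamma_{ij}\,\partial_iv_j < 0$.
\item[K2.] For an irreversible reaction $j$:
\begin{enumerate}
\item[(i)] $v_j \geq 0$, with equality exactly when a reactant is absent;
\item[(ii)] if all reactants are present, then $\partial_iv_j > 0$ for each reactant $i$.
\end{enumerate}
\item[K3.] For a reversible reaction $j$, the statements below hold. They also hold with reactants and products exchanged and $v_j$ replaced by $-v_j$.
\begin{enumerate}
\item[(i)] If a product is absent, then $v_j \geq 0$.
\item[(ii)] If a product is absent, then $v_j > 0$ exactly when all reactants are present.
\item[(iii)] If all reactants are present, then $\partial_iv_j > 0$ for each reactant $i$.
\end{enumerate}
\end{enumerate}
In \cite{DB} these conditions refer to the species on the left and right of a reaction, rather than to the signs in $\Gamma$. The two forms agree. Indeed, K1 and the strict derivative conditions force $\Gamma_{ij} < 0$ for each species on the left of a reaction, and $\Gamma_{ij} > 0$ for each species on the right of a reversible one.

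\end{document}
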